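\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathsf g}\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}\newcommand{\ff}{\mathfrak f}\newcommand{\hh}{\mathfrak h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}{\medskip\noindent$\bullet$\quad}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Failure of local decay without trapping]{Failure of local decay for defocusing wave systems in a non-trapping asymptotically Euclidean setting}
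\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-trapping condition, which governs local decay for linear waves, does not imply local decay for defocusing nonlinear wave systems. In every dimension $d\geq3$ we construct a non-trapping, compactly supported perturbation of the Euclidean metric and a positive potential, homogeneous of the energy critical degree, for which the wave system has a smooth, non-stationary, time-periodic solution of finite energy. The potential does not depend on the space variable. The oscillating part of the solution has compact support, so damping placed outside this support has no effect. The proof combines a cascade of quasimodes along a partially concave hypersurface with an isometric embedding which enforces the conservation laws.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$ and $q=\frac{2d}{d-2}$. This paper is about the energy critical wave system
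\begin{equation}\label{nlw}
\partial_t^2u+Pu+a(x)\partial_tu+\nabla F(u)=0\quad\text{on }\R\times\R^d,
\end{equation}
where $u$ takes values in $\R^N$. Here $P=-\Delta_\g$ is the Laplace--Beltrami operator of a smooth metric $\g$ which is Euclidean outside a ball. The absorption index $a$ is smooth and non-negative, and it may vanish identically. The potential $F$ is \emph{defocusing}, in the sense that
\begin{equation}\label{defoc}
F\in C^\infty(\R^N\setminus\{0\}),\qquad F(u)>0,\qquad F(\lambda u)=\lambda^qF(u)\qquad(u\neq0,\ \lambda>0).
\end{equation}
The model case is $F(u)=|u|^q/q$, which gives the quintic equation when $d=3$. The energy of a solution is the integral of the density
\begin{equation}\label{density}
\tfrac12|\partial_tu|^2+\tfrac12|\dd u|_\g^2+F(u).
\end{equation}

For the Euclidean metric and $a=0$, the multiplier of Morawetz \cite{Mor68} bounds $\iint F(u)|x|^{-1}\,\dd x\,\dd t$ by the energy. This holds for every $N$ and every $F$ as in \eqref{defoc}, and it prevents a solution from staying in a bounded region. For the scalar quintic equation, all finite energy solutions are global \cite{Gri90,SS94} and scatter \cite{BS98,BG99}.

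Our aim is to decide whether waves still leave every bounded region when the metric is only assumed to satisfy the hypothesis of the linear theory.

\medskip
Let $p(x,\xi)=|\xi|_\g^2$, and let $(x(t),\xi(t))$ denote its Hamiltonian trajectories. The metric is \emph{non-trapping} if
\begin{equation}\label{nt}
|x(t)|\xrightarrow[t\to\pm\infty]{}\infty\quad\text{for every trajectory in }p^{-1}(\{1\}).
\end{equation}
The \emph{damping condition} is the weaker requirement that every bounded trajectory meets $\{a>0\}$.

For the linear equation these conditions are the right ones. Without damping, \eqref{nt} is necessary for uniform local decay \cite{Ral69} and also sufficient \cite{Vai75,MRS77}. For long range metrics the rate $t^{1-d}$ is obtained in \cite{BB21}, and short range damping is treated in \cite{BR14}. Fahs and Royer \cite{FR25} prove under the damping condition that the solution is locally equal to a free wave, up to a remainder $O(t^{1-d-\rho_1})$ with $\rho_1>0$.

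A main purpose of such estimates is the study of nonlinear waves, and one expects the same geometric conditions to control large solutions of defocusing equations. For the scalar quintic equation outside a non-trapping obstacle, this is stated as a conjecture by Lafontaine and Laurent \cite{LL26}. Scattering is known for small perturbations of the Minkowski metric \cite{LT19,DL25} and for some obstacles \cite{LL26}. The damped problem raises the same question, in the form of a unique continuation property: must a solution be stationary if $\partial_tu$ vanishes on a region met by all bounded rays? We refer to \cite{DLZ03,Lau11} for this problem. Joly and Laurent \cite{JL13} give a positive answer for subcritical scalar nonlinearities which are analytic.

\medskip
For systems we prove that the answer to both questions is negative. To our knowledge, this is the first example in which a defocusing nonlinearity destroys local decay on a non-trapping background.

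\begin{theorem}\label{main}
Let $d\geq3$. There exist a smooth non-trapping metric $\g$ on $\R^d$, Euclidean outside a ball, a compact set $K$ with non-empty interior, an integer $N$, a potential $F$ satisfying \eqref{defoc}, and a smooth solution $u:\R\times\R^d\to\R^N\setminus\{0\}$ of
\[
\partial_t^2u-\Delta_\g u+\nabla F(u)=0
\]
with the following properties.
\begin{enumerate}[\rm(i)]
\item The function $u$ is $2\pi$-periodic in time.
\item The density \eqref{density} is positive, integrable and independent of time.
\item We have $\partial_tu(t,x)\neq0$ if and only if $x$ is an interior point of $K$.
\end{enumerate}
\end{theorem}

The results of \cite{Vai75,BB21,FR25} apply to this metric. In particular the local energy of linear waves with compactly supported data decays, exponentially if $d$ is odd. The next two statements follow at once from Theorem \ref{main}.

\begin{corollary}
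Let $\g,K,F$ be as in Theorem \ref{main}, and let $a\geq0$ vanish on $K$. Then the damping condition holds, but \eqref{nlw} has a smooth finite energy solution whose energy in each ball is a positive constant. Thus local decay, scattering and stabilization all fail, even if $a>0$ everywhere outside $K$.
\end{corollary}

\begin{corollary}
For the same metric there is a smooth, real symmetric matrix $V(t,x)$, periodic in $t$ and compactly supported in $x$, such that $\partial_t^2w+Pw+Vw=0$ has a non-zero periodic solution supported in $\R\times K$.
\end{corollary}

For the second one, take $w=\partial_tu$ and multiply $\nabla^2F(u)$ by a cutoff equal to $1$ on $K$.

Theorem \ref{main} does not settle the scalar conjecture. The integer $N$ is large, and $F$ is smooth on the unit sphere but is not claimed to be analytic or convex. What the theorem shows is that no argument valid for all potentials \eqref{defoc} can give scattering on all non-trapping metrics. This excludes any proof relying only on the linear theory, the conservation laws and the sign of the nonlinearity.

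\medskip
The geometric feature behind the example is the following one.

\begin{definition}
Let $K=\{\varrho\geq0\}$ be compact, with $\varrho$ smooth and $\dd\varrho\neq0$ on $\{\varrho=0\}$. We say that $K$ is \emph{partially concave} if for each $y\in\partial K$ there is $v\in T_y\partial K$ such that $\Hess_\g\varrho(v,v)>0$.
\end{definition}

In other words, at each boundary point one tangent geodesic bends into $K$. No such set exists in Euclidean space, but we will see that one can exist without trapping. Some condition of this kind is needed: a wave cannot be cut off at a strictly convex boundary point, by H\"ormander's uniqueness theorem \cite[Chapter 28]{Hor85}.

The solution has the form $u=(v(x),z(t,x))$. The part $z$ is supported in $K$. It is a sum of quasimodes, placed in thinner and thinner layers along $\partial K$, with increasing frequencies. In each layer the time can be read from the value of $z$, and this lets an autonomous nonlinearity cancel the errors of the quasimodes. The static part $v$ encodes the position $x$ and balances the momentum carried by $z$.

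Two ideas come from earlier work. Cascades of waves in layers are the classical source of counterexamples to unique continuation for linear equations with time-dependent complex coefficients \cite{Kum63,AB95}. See also \cite{Met93} for local non-uniqueness in nonlinear systems. The method of prescribing the stress tensor, realizing it by Nash's theorem, and then reading off the potential is due to Tao \cite{Tao16}, who used it for supercritical blow-up in Euclidean space.

\subsection*{Plan of the paper}
In Section \ref{sec:F} we reduce the construction of $F$ and $u$ to two balance laws for a symmetric tensor. In Section \ref{sec:strategy} we solve them and prove Theorem \ref{main}, assuming two propositions. The first one provides the metric and is proved in Section \ref{sec:metric}. The second one provides the cascade and is proved in Section \ref{sec:cascade}, using quasimodes built in Section \ref{sec:wkb}.

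\section{From the balance laws to the potential}\label{sec:F}

Unless otherwise stated, $\Delta$, $\dv$, $\tr$ and integrals refer to $\g$. We set $\Box=\Delta-\partial_t^2$ and $\T=\R/2\pi\Z$. We identify $\C^n$ with $\R^{2n}$, and $\ip\cdot\cdot$ is always the real inner product.

\begin{definition}
Let $K\subset\R^d$ be compact, and let $z:\T\times\R^d\to\C^n$ be smooth and vanish for $x\notin K$.
\begin{enumerate}[\rm(i)]
\item We say that $z$ is \emph{rotating} if, near each interior point of $K$, each component of $z$ has the form $b(x)e^{i\omega t}$ with $b$ real and $\omega\in\N$.
\item We say that $z$ is \emph{admissible} if it is rotating and there is $\Phi\in C^\infty(\R^d\times\C^n;\R)$, vanishing for $x\notin K$, such that for all $(t,x)$
\begin{equation}\label{adm}
\Phi(x,z(t,x))=0,\qquad(\nabla_\zeta\Phi)(x,z(t,x))=\Box z(t,x).
\end{equation}
\end{enumerate}
\end{definition}

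Here $\zeta$ denotes the second variable of $\Phi$. Direct sums and positive multiples of admissible functions are admissible. If $z$ is rotating, then
\begin{equation}\label{orth}
\ip{\Box z}{\partial_tz}=0.
\end{equation}
Moreover $|\partial_tz|^2$, $|\dd z|_\g^2$, and the function and $1$-form
\[
\kappa=\ip{\Box z}z,\qquad\ff=\ip{\Box z}{\dd z}
\]
do not depend on time.

Let $\phi$ be a smooth positive function on $\R^d$ which is equal, for large $|x|$, to
\begin{equation}\label{phi}
(|x|^2-1)^{-\frac{d-2}2}.
\end{equation}
We set $L=\Delta\phi$, so that $L=d(d-2)\phi^{q-1}$ for large $|x|$. Let $\Sigma=\R^d\cup\{\infty\}$, with the coordinate $y=x/|x|^2$ near $\infty$. The metric $\hat\g=\phi^{q-2}\g$ is equal to $(1-|y|^2)^{-2}\dd y^2$ near $\infty$, so it is smooth on the compact manifold $\Sigma$. Its volume is $\phi^q$ times that of $\g$. For a function $f$ and a trace-free symmetric $2$-tensor $B$, we have
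\begin{equation}\label{conf}
\Delta(\phi f)=\phi^{q-1}\Delta_{\hat\g}f+Lf,\qquad\dv_{\hat\g}(\phi^{-2}B)=\phi^{-q}\dv B.
\end{equation}

\begin{proposition}\label{prop:F}
Let $z$ be admissible. Let $S$ be a symmetric $2$-tensor on $\R^d$ such that $\phi^{-2}S$ extends to a smooth Riemannian metric on $\Sigma$, and
\begin{equation}\label{balance}
\tr S=\phi L+\kappa,\qquad\dv S=\tfrac12(\phi\,\dd L-L\,\dd\phi)+\tfrac12\dd\kappa-\ff.
\end{equation}
Then there exist a smooth map $\sigma$ from $\Sigma$ to a unit sphere $\mathbb S^{n'-1}\subset\R^{n'}$ and a potential $F$ satisfying \eqref{defoc}, such that $u=(\phi\sigma,z)$ solves $\Box u=\nabla F(u)$. Its density \eqref{density} is positive, integrable and independent of time.
\end{proposition}

\begin{proof}
\step Choose a constant $V_0>0$ so small that $\hat k=\phi^{-2}S-\frac qdV_0\hat\g$ is a Riemannian metric on $\Sigma$. By Lemma \ref{lem:nash} there is a smooth embedding $\sigma:\Sigma\to\mathbb S^{n'-1}$ whose induced metric is $\hat k$. We set
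\[
v=\phi\sigma,\qquad u=(v,z),\qquad V=V_0\phi^q,\qquad k=\phi^2\hat k=S-\tfrac qdV\g.
\]
Since $|\sigma|=1$, the map $v$ induces the tensor $\dd\phi\otimes\dd\phi+k$. It follows that
\[
\ip{\Delta v}v=\phi L-\tr k,\qquad\ip{\Delta v}{\dd v}=L\,\dd\phi+\dv k-\tfrac12\dd\tr k.
\]
With \eqref{balance} and the identity $\frac q2-\frac qd=1$, this gives
\begin{equation}\label{ident}
\ip{\Box u}u=qV,\qquad\ip{\Box u}{\dd u}=\dd V.
\end{equation}
Let $\hat u=\phi^{-1}u$ and $Y=\phi^{1-q}\Box u$. The function $\hat u$ is smooth on $\T\times\Sigma$. By \eqref{conf}, the $\R^{n'}$-component of $Y$ is $Y_1=\Delta_{\hat\g}\sigma+\phi^{1-q}L\sigma$. It is independent of $t$ and smooth on $\Sigma$. The identities \eqref{ident} become
\begin{equation}\label{ident2}
\ip Y{\hat u}=qV_0,\qquad\ip Y{\dd\hat u}=0.
\end{equation}

\step Let $\mathcal O$ be a tubular neighborhood of $\sigma(\Sigma)$ in $\mathbb S^{n'-1}$, with normal projection $\pi:\mathcal O\to\Sigma$. For $\varsigma\in\mathcal O$ and $\zeta\in\C^n$ we set, with $x=\pi(\varsigma)$,
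\[
f(\varsigma,\zeta)=V_0+\ip{Y_1(x)}{\varsigma-\sigma(x)}+\phi(x)^{-q}\,\Phi(x,\phi(x)\zeta).
\]
The last term vanishes for $x$ near $\infty$, so $f$ is smooth. Let $F_1$ be its extension as a homogeneous function of degree $q$, defined on the open cone generated by $\mathcal O\times\C^n$. By \eqref{adm}, we have $F_1(\hat u)=V_0$.

We claim that $\nabla F_1(\hat u)=Y$ at each point of $\T\times\R^d$. It is enough to test this against the following vectors, which span $\R^{n'}\times\C^n$.
\begin{enumerate}[\rm(a)]
\item For the vectors of $\{0\}\times\C^n$, this is the second equality in \eqref{adm}.
\item For $(\xi,0)$, with $\xi$ tangent to the sphere and normal to $\sigma(\Sigma)$, we have $\dd\pi(\xi)=0$. Hence the derivative of $f$ is $\ip{Y_1}\xi$.
\item For $\hat u$, both sides give $qV_0$, by Euler's identity and \eqref{ident2}.
\item For $\partial_{x_j}\hat u$, both sides vanish, since $F_1(\hat u)$ is constant and by \eqref{ident2}.
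\end{enumerate}
By homogeneity we obtain $F_1(u)=V$ and $\nabla F_1(u)=\phi^{q-1}Y=\Box u$.

\step The range of $\hat u/|\hat u|$ on $\T\times\Sigma$ is a compact subset of the unit sphere, on which $F_1>0$. Let $\chi$, with values in $[0,1]$, be a smooth function on this sphere which is equal to $1$ near this set and is supported where $F_1$ is defined and positive. Then
\[
F(\mathsf u)=\chi(\mathsf u/|\mathsf u|)F_1(\mathsf u)+\big(1-\chi(\mathsf u/|\mathsf u|)\big)|\mathsf u|^q
\]
satisfies \eqref{defoc} and $\Box u=\nabla F(u)$. The density \eqref{density} is independent of time, and it is at least $V>0$. Outside $K$ it is equal to $\frac12|\dd\phi|^2_\g+\frac12\tr k+V$. This is integrable, because $\tr k=O(\phi^q)$.
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

We first solve \eqref{balance} in a limiting situation, where $z$ has infinite frequency and zero amplitude, and only contributes a kinetic density $e\geq0$. Let $h$ be the round metric on $\mathbb S^{d-1}$, and let $B(R)$ be the ball $\{|x|<R\}$. Let $\Gamma$ be the finite group of the maps
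\[
x\mapsto(\epsilon_1x_1,\dots,\epsilon_dx_d),\qquad\epsilon_j=\pm1,\quad\epsilon_1\epsilon_2\epsilon_3=1.
\]

\begin{proposition}\label{prop:metric}
There exist a metric $\g$, a compact set $K$, functions $\phi>0$ and $e\geq0$, and a symmetric $2$-tensor $S_0$, all smooth and invariant under $\Gamma$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The metric is non-trapping, and it is Euclidean near $0$ and outside a ball. On $B(2)$ it is rotationally symmetric, of the form $\dd r^2+A(r)^2h$ with $A'>0$.
\item The set $K$ is partially concave, and its interior contains $\overline{B(2)}$.
\item The function $e$ is radial, not identically zero, and supported in $B(2)$.
\item The tensor $S_0$ is positive definite and, with $L=\Delta\phi$,
\begin{equation}\label{base}
\tr S_0=\phi L+e,\qquad\dv S_0=\tfrac12(\phi\,\dd L-L\,\dd\phi).
\end{equation}
\item For $|x|\geq2$, $\phi$ is given by \eqref{phi} and $S_0=(d-2)\phi^q\g$.
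\end{enumerate}
\end{proposition}

A compactly supported function $b(x)e^{i\omega t}$ is not admissible on its own. The next result makes it admissible by adding arbitrarily small components. It holds for any metric.

\begin{proposition}\label{prop:cascade}
Let $K$ be partially concave. There is a rotating function $Z$ such that $\partial_tZ\neq0$ at every interior point of $K$, and with the following property. If $Z'$ is rotating and supported in a compact subset of the interior of $K$, then $(Z',\e Z)$ is admissible for every $\e>0$.
\end{proposition}

We also need a classical fact (see \cite{Yor73} for $d=3$). On $(\Sigma,\hat\g)$, let $\mathcal DX$ be the trace-free part of $\mathcal L_X\hat\g$. The operator $\dv_{\hat\g}\mathcal D$ is elliptic and selfadjoint, and its kernel consists of the conformal Killing fields. Combined with \eqref{conf}, this gives the following statement. Let $\hh$ be a smooth $1$-form supported in $K$ such that
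\begin{equation}\label{fred}
\int\hh(X)=0\quad\text{for every conformal Killing field $X$ of }(\Sigma,\hat\g).
\end{equation}
Then there is a smooth trace-free symmetric tensor $\hat B$ on $\Sigma$ such that
\begin{equation}\label{york}
\dv(\phi^2\hat B)=\hh,\qquad\|\hat B\|_{C^0(\Sigma)}\leq C\|\hh\|_{C^1},
\end{equation}
where $C$ does not depend on $\hh$.

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{prop:metric} and \ref{prop:cascade}]
\ 

\step Let $\chi\in C_0^\infty(B(2))$ be radial and equal to $1$ on $\supp e$. For $\eta>0$ we set $b=\chi\sqrt{e+\eta}$, so that $b^2=e+\eta\chi^2$. For $\omega\in\N^*$, $\e>0$ and $|\mu|\leq\frac12$, we define
\[
z_1=\Big(\sqrt{\tfrac{1+\mu}{|\Gamma|}}\;\omega^{-1}b(x)e^{i\omega t},\ \e Z\Big),\qquad z(t,x)=\big(z_1(t,\gamma x)\big)_{\gamma\in\Gamma}.
\]
The elements of $\Gamma$ are isometries which preserve $K$, so $z$ is admissible by Proposition \ref{prop:cascade}. The corresponding $\kappa$ and $\ff$ are $\Gamma$-invariant and supported in $K$. They are given by
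\[
\kappa=(1+\mu)(b^2+\omega^{-2}b\Delta b)+\e^2\kappa_1,\qquad\ff=(1+\mu)(b+\omega^{-2}\Delta b)\,\dd b+\e^2\ff_1,
\]
where $\kappa_1$ and $\ff_1$ only depend on $Z$. We choose $\eta$ small, then $\omega$ large and $\e$ small. Then
\[
\kappa=(1+\mu)e+o(1),\qquad\ff=\tfrac12(1+\mu)\,\dd e+o(1),
\]
where $o(1)$ stands for terms which are affine in $\mu$ and as small as we wish in $C^2$.

We look for $S$ in the form
\begin{equation}\label{ansatz}
S=S_0+\tfrac1d(\kappa-e)\g+\phi^2\hat B,
\end{equation}
with $\hat B$ trace-free. By \eqref{base}, the first equation in \eqref{balance} holds. The second one reads $\dv(\phi^2\hat B)=\hh$, where
\begin{equation}\label{hh}
\hh=\tfrac12\dd\kappa-\ff-\tfrac1d\dd(\kappa-e)=-\frac\mu d\,\dd e+o(1)\quad\text{in }C^1.
\end{equation}

\step We now choose $\mu$ so that \eqref{fred} holds. Since $\hh$ is $\Gamma$-invariant, averaging shows that we only have to consider $\Gamma$-invariant fields $X$. Near $0$ the metric is Euclidean. By Liouville's theorem, a conformal Killing field has there the form
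\[
X=c_1+\Omega x+cx+2(c_2\cdot x)x-|x|^2c_2,
\]
with $c_1,c_2\in\R^d$, $c\in\R$ and $\Omega$ skew-symmetric. Invariance under $\Gamma$ forces $c_1=c_2=0$ and $\Omega=0$. In dimension $d\geq3$, a conformal Killing field on a connected manifold is determined by its $2$-jet at one point. Hence the invariant fields form a space of dimension at most $1$.

If this space is trivial, we take $\mu=0$. Otherwise it is spanned by a field $X$ which is equal to $A\partial_r$ on $B(2)$, since $A\partial_r$ is conformal on this ball. Then
\[
\int\dd e(X)=-\int e\dv X=-d\int eA'\neq0.
\]
By \eqref{hh}, the affine function $\mu\mapsto\int\hh(X)$ vanishes at some $\mu=o(1)$.

\step With this choice, $\hh$ is arbitrarily small in $C^1$. By \eqref{york} we get a solution $\hat B$ which is arbitrarily small in $C^0(\Sigma)$. The function $\kappa-e$ is supported in $K$ and is also arbitrarily small. On the other hand $\phi^{-2}S_0$ is a fixed Riemannian metric on $\Sigma$, equal to $(d-2)\hat\g$ near $\infty$. Thus $\phi^{-2}S$, with $S$ given by \eqref{ansatz}, is a Riemannian metric on $\Sigma$.

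Proposition \ref{prop:F} now provides $F$ and $u=(\phi\sigma,z)$. We have $|u|\geq\phi>0$. Finally $\partial_tu=(0,\partial_tz)$ is non-zero in the interior of $K$, and it vanishes elsewhere.
\end{proof}

\section{The metric}\label{sec:metric}

In this section we prove Proposition \ref{prop:metric}. We modify the Euclidean metric in two disjoint regions. A steep funnel in $B(2)$ allows us to solve \eqref{base}. A twist far from the origin creates the partially concave set, and it does not affect \eqref{base}.

\begin{lemma}\label{lem:radial}
There exist a smooth rotationally symmetric metric $\g_0=\dd r^2+A(r)^2h$ on $\R^d$, with $A=|x|$ and $A'>0$, and rotationally symmetric $\phi$, $e$, $S_0$, such that $\g_0$ is Euclidean near $0$ and for $|x|\geq\sqrt2$, and properties {\rm(iii)--(v)} of Proposition \ref{prop:metric} hold for $\g_0$.
\end{lemma}

\begin{proof}
The function $\phi$ will be decreasing in $r$. We prescribe all the quantities as functions of its value $\varphi$, and we recover $r$ at the end. A dot denotes the derivative in $\varphi$.

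\step Choose a smooth function $L$ on $(0,\infty)$ such that $W=\varphi^{1-q}L$ is equal to $d(d-2)$ on $(0,1]$, is non-decreasing and non-constant on $[1,2]$, and is constant on $[2,4]$, while $L=-1$ on $[5,\infty)$. Choose a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $(0,3]$ and to $1$ on $[4,\infty)$. Given a small $\e>0$, let $A>0$ be smooth on a neighborhood of $(0,5]$ in $(0,\infty)$, with
\[
\dot A<0,\qquad A=\big(1+\varphi^{-\frac2{d-2}}\big)^{1/2}\ \text{ on }(0,2],\qquad A(3)=\e.
\]
For $\varphi\leq1$, let $I(\varphi)$ be the value of $\frac12(|x|^{d-1}|\nabla\phi|)^2$ at the points where the Euclidean function \eqref{phi} is equal to $\varphi$. At these points $|x|=A(\varphi)$. The equation $\Delta\phi=d(d-2)\phi^{q-1}$ is equivalent to
\begin{equation}\label{flux}
\dot I=A^{2d-2}L.
\end{equation}
We extend $I$ by this equation. Since $L>0$ on $[1,4]$ and $A\leq\e$ on $[4,5]$, we have $I>0$ on $(0,5]$ if $\e$ is small.

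Next we continue $A$ to an interval $(0,\varphi_*)$, with $\dot A<0$, in such a way that
\[
A^2=2d(\varphi_*-\varphi)\ \text{ near }\varphi_*,\qquad\int_5^{\varphi_*}A^{2d-2}\,\dd\varphi=I(5).
\]
This is possible for $\varphi_*$ large. Indeed, the integral is smaller than $I(5)$ for a continuation which drops quickly to very small values. It is larger for one which stays above $A(5)/2$ on most of the interval. A convex combination of the two gives the exact value. Then \eqref{flux} gives $I>0$ on $(0,\varphi_*)$, and $I=A^{2d}/(2d^2)$ near $\varphi_*$.

\step We define
\[
r(\varphi)=\int_\varphi^{\varphi_*}A^{d-1}(2I)^{-1/2},
\]
and we denote by $\phi(r)$ the inverse function. We view $A$ as a function of $r$, set $\g_0=\dd r^2+A^2h$, and use $|x|=A$ as the radial coordinate on $\R^d$. We have $A'>0$. Since $I=\frac12(A^{d-1}\phi')^2$, equation \eqref{flux} says that $\Delta\phi=L$.

Near $r=0$ we find $A=r$ and $\phi=\varphi_*-r^2/(2d)$, so $\g_0$ and $\phi$ are smooth there. For $\varphi\leq1$, that is for $|x|\geq\sqrt2$, we recover the Euclidean metric and the function \eqref{phi}.

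\step Let $\nu$ vanish on $(0,1]$ and solve
\begin{equation}\label{nu}
\dot\nu=-(d-1)(1-\chi)\frac{\dot A}A\,\nu+\frac1q\varphi^q\dot W.
\end{equation}
We set
\[
S_0=\tfrac1d\phi L\,\g_0+\nu\,(\dd r^2+\chi A^2h),\qquad e=\big(1+(d-1)\chi\big)\nu.
\]
Near the origin $\chi=1$, so these are smooth. The first equation in \eqref{base} is clear. For the second one we note that
\begin{gather*}
\tfrac12(\phi\,\dd L-L\,\dd\phi)-\tfrac1d\dd(\phi L)=\tfrac1q\phi^q\,\dd W,\\
\dv\big(\nu(\dd r^2+\chi A^2h)\big)=\Big(\nu'+(d-1)(1-\chi)\frac{A'}A\nu\Big)\dd r,
\end{gather*}
and we use \eqref{nu}.

It remains to check the signs. On $(0,4]$ the function $\nu$ is non-negative and non-decreasing, and $L>0$. Hence $S_0>0$ and $e\geq0$ there. The number $\nu(2)$ is positive and independent of $\e$. Since $A^{d-1}\nu$ is constant on $[2,3]$, we get $\nu(4)\geq\nu(2)\e^{1-d}$. On $[4,5]$ the functions $\dot\nu$ and $L$ are bounded independently of $\e$. Thus $S_0>0$ and $e>0$ there if $\e$ is small. For $\varphi\geq5$ we have $S_0=(\nu-\varphi/d)\g_0$, and the derivative of $\nu-\varphi/d$ is $\frac1q(q-1)-\frac1d=\frac12$. The signs are therefore preserved up to $\varphi_*$.
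\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:metric}]
We write $x_1+ix_2=Re^{i\vartheta}$ and $y=(R,x_3,\dots,x_d)$, and we set $s=\log|x|$. Given $\Lambda>0$ and $\psi\in C_0^\infty((\log2,\infty))$, we take $\g=\g_0$ on $B(2)$ and
\[
\g=|\dd y|^2+R^2(\dd\vartheta+\alpha)^2,\qquad\alpha=\Lambda\,\psi(s)\,\frac{x_3}{|x|}\,\dd s,\qquad\text{for }|x|\geq\sqrt2.
\]
Since $R^2\dd\vartheta=x_1\dd x_2-x_2\dd x_1$, this metric is smooth and $\Gamma$-invariant. On functions which do not depend on $\vartheta$, the twist changes neither the norm of the differential nor the Laplacian. We keep $\phi$ and $e$ from Lemma \ref{lem:radial}, and we set $S_0=(d-2)\phi^q\g$ for $|x|\geq2$. In this region $L=d(d-2)\phi^{q-1}$, and both sides of the second equation in \eqref{base} are equal to $(d-2)\dd(\phi^q)$. Hence (iii)--(v) hold.

\step We turn to (ii). For a large $R_0$, let
\[
K=\big\{|x|\leq R_0\big(1+R^2/|x|^2\big)\big\},
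\]
with $\varrho=\log(1+R^2/|x|^2)-\log(|x|/R_0)$ near $\partial K$. We require $\psi=1$ near $[\log R_0,\log2R_0]$. Near $\partial K$ the dilations are then homotheties of $\g$, so we may take $R_0=1$ to check partial concavity.

Along a unit speed geodesic, $\ell=R^2(\dot\vartheta+\alpha(\dot y))$ is constant and $|\dot y|^2+\ell^2/R^2=1$. The curve $y(t)$ solves the Euler--Lagrange equation of $\frac12|\dot y|^2+\ell\alpha(\dot y)-\ell^2/(2R^2)$. Thus, for $R>0$,
\begin{equation}\label{hess}
\frac{\dd^2\varrho}{\dd t^2}=\nabla_y^2\varrho(\dot y,\dot y)+\frac{\ell^2}{R^3}\,\partial_R\varrho+\ell\,\dd\alpha(\nabla_y\varrho,\dot y).
\end{equation}
The geodesic is tangent to $\partial K$ when $\dot y\cdot\nabla_y\varrho=0$.

For $R$ small we take $\dot y=0$ and $\ell=R$. Then \eqref{hess} is equal to $R^{-1}\partial_R\varrho=|x|^{-2}+O(R^2)$. This is bounded below by a positive constant for $0<R\leq c$, with $c$ independent of $\Lambda$. By continuity we also get a concave direction at the points where $R=0$.

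For $R\geq c$ we use $\dd\alpha=\Lambda\,\dd(x_3/|x|)\wedge\dd s$. The two factors are linearly independent, and $\dd s(\nabla_y\varrho)\neq0$. Hence the form $\dd\alpha(\nabla_y\varrho,\cdot)$ has norm at least $c'\Lambda$, and it vanishes on $\nabla_y\varrho$. We can therefore choose $\dot y\perp\nabla_y\varrho$ and $\ell$, with $|\dot y|=|\ell|/R=1/\sqrt2$, so that the last term in \eqref{hess} is at least $c''\Lambda$. The other two terms are bounded independently of $\Lambda$. We fix $\Lambda$ so large that \eqref{hess} is positive.

\step We now fix $R_0$ so large that $\psi$ can be chosen with $\Lambda|\psi'|\leq1$, and we check \eqref{nt}. Let $X=A\partial_r$ on $B(2)$ and $X=x\cdot\partial_x$ for $|x|\geq\sqrt2$. The two definitions agree on the overlap. On $B(2)$ we have $\mathcal L_X\g=2A'\g$, so the derivative of $\xi(X)$ along a trajectory is $2A'p$. For $|x|\geq\sqrt2$, let $\xi_s=\xi(X)$ and $\eta\in T^*\mathbb S^{d-1}$ be the polar components of $\xi$, and let $\ell=\xi(\partial_\vartheta)$. Then
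\[
p=e^{-2s}\Big(\big(\xi_s-\Lambda\psi(s)\tfrac{x_3}{|x|}\ell\big)^2+|\eta|_h^2\Big),\qquad|\ell|\leq|\eta|_h,
\]
so that
\[
\frac{\dd\xi_s}{\dd t}=-\partial_sp\geq2p-\Lambda|\psi'|\,p\geq p.
\]
On $p^{-1}(\{1\})$ the derivative of $\xi(X)$ is thus bounded below by a positive constant, while $|\xi(X)|\leq C|x|$. This proves \eqref{nt}.
\end{proof}

\section{The cascade}\label{sec:cascade}

In this section we prove Proposition \ref{prop:cascade}. The building blocks are quasimodes which fill a thin layer along $\partial K$. They are very accurate, except near the side of the layer which is farthest from $\partial K$.

\begin{lemma}\label{lem:wkb}
Let $K$ be partially concave. There exist $J\in\N$, $\delta_0\in(0,1)$ and a non-decreasing sequence $(\Omega_M)_{M\in\N}$ with the following property. If $M\in\N$, $0<\delta\leq\delta_0$ and $\omega\geq\max(\Omega_M,\delta^{-4})$, then there is $Q\in C_0^\infty(\R^d;\R^J)$ such that
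\begin{enumerate}[\rm(i)]
\item $\supp Q\subset\{\delta/4<\varrho<8\delta\}$,
\item $|Q|\geq\frac12$ on $\{\delta/2\leq\varrho\leq4\delta\}$,
\item $\|Q\|_{C^j}\leq\omega^{j+1}$ for $j\leq M+2$,
\item $\|(\Delta+\omega^2)Q\|_{C^M(\{\varrho\leq4\delta\})}\leq\omega^{-M}$.
\end{enumerate}
\end{lemma}

It is essential that $J$ depends neither on $\delta$ nor on $M$.

\begin{proof}[Proof of Proposition \ref{prop:cascade}, assuming Lemma \ref{lem:wkb}]
\ 

\step We first choose the scales. Let $\delta_n=4^{-n}\delta_0$ and
\[
K_0=\{\varrho\geq\delta_0/2\},\qquad K_n=\{\delta_n/2\leq\varrho\leq4\delta_n\}\quad(n\geq1).
\]
There is a partition of unity $(\theta_n)_{n\geq0}$ on $\{\varrho>0\}$ such that $\theta_n$ is supported in the interior of $K_n$ and $|\partial^\beta\theta_n|\leq C_\beta\delta_n^{-|\beta|}$.

Let $(m_n)$ be a non-decreasing sequence of integers, starting from $2$ and going to infinity, and let $M_n=m_nm_{n+1}m_{n+2}$. We let it grow so slowly that $\Omega_{M_n}\leq\max(\Omega_8,2^n)$ for all $n$. We fix an integer $\lambda_0\geq\max(\Omega_8,256\,\delta_0^{-4})$ and set
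\[
\lambda_{n+1}=\lambda_n^{m_n}.
\]
Then $\lambda_n\geq\max(\Omega_{M_n},\delta_n^{-4})$ and $\lambda_n^{M_n}=\lambda_{n+3}$.

\step For $n\geq1$ and $\iota\in\{0,1\}$, let $Q_{n,\iota}$ be given by Lemma \ref{lem:wkb} with $M=M_n$, $\delta=\delta_n$ and $\omega=\lambda_n+\iota$. For $n=0$, let $Q_{0,\iota}\in C_0^\infty(\{\varrho>\delta_0/4\};\R^J)$ be any function with $|Q_{0,\iota}|\geq\frac12$ on $K_0$. We write $\C^{6J}$ as the sum of six copies of $\C^J$, indexed by $(\Z/3\Z)\times\{0,1\}$. We place the function
\[
Z_{n,\iota}(t,x)=\lambda_{n+1}^{-1}\,Q_{n,\iota}(x)\,e^{i(\lambda_n+\iota)t}
\]
in the copy with index $(n\bmod3,\iota)$, and we set $Z=\sum_{n,\iota}Z_{n,\iota}$. For $n\geq1$ and $j\leq M_n+2$ we have
\begin{equation}\label{size}
\|Z_{n,\iota}\|_{C^j}\leq C_j\lambda_{n+1}^{-1}\lambda_n^{j+1}=C_j\lambda_n^{j+1-m_n}.
\end{equation}
Since $m_n\to\infty$, the function $Z$ is smooth on $\T\times\R^d$. The terms placed in the same copy have disjoint supports, and the sum is locally finite in $\{\varrho>0\}$. Hence $Z$ is rotating. Moreover $\partial_tZ\neq0$ on each $K_n$.

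Let $n\geq2$ and $j\leq m_n$. Only the terms with indices $n-1$, $n$ and $n+1$ contribute on $K_n$. For $k\in\{n-1,n\}$ we have $K_n\subset\{\varrho\leq4\delta_k\}$. By Lemma \ref{lem:wkb}(iv), the $C^j$ norm of $\Box Z_{k,\iota}$ on $\T\times K_n$ is then at most $C_j\lambda_k^j\lambda_{k+3}^{-1}$. For the index $n+1$ we simply use \eqref{size}. Altogether,
\begin{equation}\label{error}
\|\Box Z\|_{C^j(\T\times K_n)}\leq C_j\,\lambda_{n+1}^{j+3}\,\lambda_{n+2}^{-1}.
\end{equation}

\step Since $(Z',\e Z)=\e\,(\e^{-1}Z',Z)$, it is enough to prove that $z=(Z',Z)$ is admissible. We explain how to recover $t$ from $x$ and $z(t,x)$. For $\zeta$ in the target space of $z$, let $\zeta_{n,\iota}\in\C^J$ be its component in the copy with index $(n\bmod3,\iota)$. For $x\in K_n$ we set
\[
\ell_{n,\iota}(x,\zeta)=\frac{\lambda_{n+1}}{|Q_{n,\iota}(x)|^2}\sum_{k=1}^J\big(Q_{n,\iota}(x)\big)_k(\zeta_{n,\iota})_k\in\C.
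\]
Then $\ell_{n,\iota}(x,z(t,x))=e^{i(\lambda_n+\iota)t}$. Where $\ell_{n,0}$ and $\ell_{n,1}$ are both non-zero, the function
\[
T_n(x,\zeta)=\arg\big(\ell_{n,1}\overline{\ell_{n,0}}\big)\in\T
\]
is smooth, and $T_n(x,z(t,x))=t$. Let $\chi\in C_0^\infty((\frac12,2))$ be equal to $1$ near $1$. We define
\[
\Phi_n(x,\zeta)=\theta_n(x)\,\chi(|\ell_{n,0}|)\,\chi(|\ell_{n,1}|)\,\big\langle\Box z(T_n,x),\ \zeta-z(T_n,x)\big\rangle,
\]
extended by $0$. This is a smooth function. At $\zeta=z(t,x)$ it vanishes, and by \eqref{orth}
\[
\nabla_\zeta\Phi_n=\theta_n\big(\Box z-\ip{\Box z}{\partial_tz}\nabla_\zeta T_n\big)=\theta_n\,\Box z.
\]
Thus $\Phi=\sum_n\Phi_n$ satisfies \eqref{adm} in the interior of $K$. At the other points $\Phi$, $z$ and $\Box z$ vanish.

\step It remains to prove that $\Phi$ is smooth across $\partial K$. Fix $j$ and $\rho>0$. Let $n$ be so large that $m_n\geq j$ and $Z'=0$ on $K_n$. For $x\in K_n$ and $|\zeta|\leq\rho$, the derivatives of order at most $j$ of $\theta_n$, $\ell_{n,\iota}$ and $z$ are bounded by a constant times a power of $\lambda_{n+1}$. The exponent only depends on $j$. On the support of $\Phi_n$, the function $T_n$ is a fixed smooth function of $(\ell_{n,0},\ell_{n,1})$, which stays in a fixed compact set. Each term given by the chain rule contains $\Box z$, or one of its derivatives, as a factor. By \eqref{error}, there is $c_j$ independent of $n$ such that
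\[
\|\Phi_n\|_{C^j(\{|\zeta|\leq\rho\})}\leq C_{j,\rho}\,\lambda_{n+1}^{c_j}\lambda_{n+2}^{-1}=C_{j,\rho}\,\lambda_{n+1}^{c_j-m_{n+1}}.
\]
Since $m_n\to\infty$, the series converges in $C^\infty$ on compact sets.
\end{proof}

\section{Geometric optics in a thin layer}\label{sec:wkb}

This is the only place where partial concavity is used.

\begin{proof}[Proof of Lemma \ref{lem:wkb}]
\ 

\step By compactness there is $c_0>0$ such that, at each point $y$ close enough to $\partial K$, some unit vector $v_y$ satisfies $\dd\varrho(v_y)=0$ and $\Hess_\g\varrho(v_y,v_y)\geq c_0$. Let $(\tau,x')\in\R\times\R^{d-1}$ be Fermi coordinates for the hypersurface $\exp_y(v_y^\perp)$, centered at $y$. Then $\tau$ is the signed distance to this hypersurface, and $\nabla\tau=\partial_\tau$. The lines $x'=\mathrm{const}$ are unit speed geodesics, and $\partial_\tau=v_y$ at $y$. These charts have a fixed size and are bounded in $C^\infty$, uniformly in $y$.

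After reducing their size, we have $\partial_\tau^2\varrho\geq c_0/2$ and $|\partial_\tau\varrho(0,x')|\leq C|x'|$. Hence there are $c_1,C_1>0$, independent of $y$, such that
\begin{equation}\label{parab}
c_1\tau^2-C_1|x'|^2\leq\varrho(\tau,x')-\varrho(0,x')\leq C_1(\tau^2+|x'|^2).
\end{equation}
We fix $\eta>0$ with $C_1\eta^2\leq\frac1{50}$.

\step Let $\mathcal S=\{\delta/2\leq\varrho\leq4\delta\}$ and $y\in\mathcal S$. We use three cutoffs with values in $[0,1]$. The function $\chi_0$ is equal to $1$ on $\{|x'|\leq1\}$ and is supported in $\{|x'|\leq2\}$. The function $\chi_1$ is equal to $1$ on $[\frac25,5]$ and is supported in $[\frac13,6]$. The function $\chi_2$ is equal to $1$ on $(-\infty,5]$ and to $0$ on $[7,\infty)$. We set
\[
\beta(x')=\chi_0\Big(\frac{x'}{\eta\sqrt\delta}\Big)\,\chi_1\Big(\frac{\varrho(0,x')}\delta\Big).
\]
For any function $b$ we have
\[
(\Delta+\omega^2)(e^{i\omega\tau}b)=e^{i\omega\tau}\big(i\omega(2\partial_\tau+\Delta\tau)b+\Delta b\big).
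\]
We define $b_0,b_1,\dots$ by the transport equations
\begin{align*}
(2\partial_\tau+\Delta\tau)b_0&=0,&b_0|_{\tau=0}&=\beta,\\
(2\partial_\tau+\Delta\tau)b_k&=i\Delta b_{k-1},&b_k|_{\tau=0}&=0\qquad(k\geq1).
\end{align*}
They vanish for $x'\notin\supp\beta$ and satisfy $|\partial^\gamma b_k|\leq C_{k,\gamma}\delta^{-2k-|\gamma|}$. With $k_0=4M+2$, we set
\[
Q_y=\chi_2(\varrho/\delta)\,e^{i\omega\tau}\sum_{k=0}^{k_0}\omega^{-k}b_k.
\]

For $x'\in\supp\beta$, \eqref{parab} gives
\[
\varrho(\tau,x')\geq\big(\tfrac13-\tfrac4{50}\big)\delta+c_1\tau^2>\tfrac\delta4+c_1\tau^2.
\]
Thus $Q_y$ is supported in $\{\delta/4<\varrho<8\delta\}$, within distance $C\sqrt\delta$ of $y$. If $\delta_0$ is small, this is a compact subset of the chart, and we extend $Q_y$ by $0$.

Since $\delta^{-1}\leq\omega^{1/4}$, we have $\|Q_y\|_{C^j}\leq C_M\omega^j$ for $j\leq M+2$. On $\{\varrho\leq5\delta\}$ we have
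\[
(\Delta+\omega^2)Q_y=\omega^{-k_0}e^{i\omega\tau}\Delta b_{k_0},
\]
and the $C^M$ norm of this function is at most $C_M\omega^{M+\frac12-\frac{k_0}2}=C_M\omega^{-M-\frac12}$.

Finally, consider a point of $\mathcal S$ with $|\tau|,|x'|\leq\eta\sqrt\delta$. By \eqref{parab} we have $\varrho(0,x')\in[\frac25\delta,5\delta]$, so $\beta(x')=1$ and $b_0=1+O(\sqrt\delta)$. The other terms contribute at most $C_M\omega^{-1/2}$. Hence $|Q_y|\geq\frac12$ at this point, if $\delta_0$ is small and $\Omega_M$ is large.

\step There is $\eta'>0$ such that the box $\{|\tau|,|x'|\leq\eta\sqrt\delta\}$ contains the Euclidean ball of center $y$ and radius $\eta'\sqrt\delta$. Let $\mathcal Y$ be a maximal $\eta'\sqrt\delta$-separated subset of $\mathcal S$. The boxes associated with $y\in\mathcal Y$ cover $\mathcal S$. By comparing volumes, we see that each $\supp Q_y$ meets fewer than $J'$ of the other supports, with $J'$ independent of $\delta$ and $M$. We can therefore split $\mathcal Y$ into $J'$ classes, in each of which the supports are disjoint.

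We sum the functions $Q_y$ over each class, and we let $Q$ consist of the real and imaginary parts of these $J'$ sums. Since $\Delta$ has real coefficients, (i)--(iv) hold with $J=2J'$, provided that $\Omega_M$ is large enough.
\end{proof}

\appendix

\section{Embedding into a sphere}

The following consequence of Nash's theorem is also used in \cite{Tao16}.

\begin{lemma}\label{lem:nash}
Every smooth compact Riemannian manifold has a smooth isometric embedding into a unit sphere.
\end{lemma}

\begin{proof}
By \cite{Nas56}, the manifold has a smooth isometric embedding into some $\R^m$. Its image lies in a cube $(-\rho,\rho)^m$. Choose $0<\mu_1<\min(1,\pi/\rho)$ and $\mu_2>0$ with $\mu_1^2+\mu_2^2=2m$. The map
\[
y\longmapsto(2m)^{-1/2}\big(e^{i\mu_1y_j},e^{i\mu_2y_j}\big)_{1\leq j\leq m}
\]
is an isometric immersion of $\R^m$ into the unit sphere of $\C^{2m}$, and it is injective on this cube. We compose the two maps.
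\end{proof}

\end{document}
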